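\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{rolfsen}{Rolfsen's Problem}

\def\but{\setminus}
\def\emptyset{\varnothing}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title{Topological isotopy and finite type invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of D. Rolfsen from 1974 asks whether topological isotopy of PL links in $S^3$ implies
PL isotopy. S. Melikhov proved that topologically isotopic PL links become indistinguishable by
finite type invariants after suitable PL isotopies. We give a short elementary proof of this theorem,
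for invariants with values in arbitrary abelian groups. It uses central projection from points near
the link and one alternating sum identity.

The argument also covers colored finite type invariants. As a byproduct, it answers a question of
Melikhov: finite type invariants separate links if and only if they separate both knots and
``links modulo knots''.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Two kinds of isotopy}
An {\it isotopy} is a homotopy through embeddings; it need not be ambient. The following question
goes back to \cite{Ro74}.

\begin{rolfsen}
Must two topologically isotopic PL links in $S^3$ be PL isotopic?
\end{rolfsen}

The main theorem of Melikhov's paper \cite[\S1.1]{M} asserts that two such links are PL isotopic to
a pair of links on which all finite type invariants agree. We reprove it in a somewhat stronger form.
Links are PL unless called topological. For a link $L$ in $S^3$, let $K_L$ be the totally split link
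whose components have the same knot types as those of $L$. We write $\#$ for componentwise connected
sum with a totally split link.

\begin{mainthm}\label{A}
Let $A$ and $B$ be topologically isotopic links in $S^3$. Then the links $A\#K_B$ and $B\#K_A$,
which are PL isotopic to $A$ and $B$ respectively, are not separated by finite type invariants,
nor even by colored finite type invariants, with values in any abelian group.
\end{mainthm}

The definitions are recalled in \S\ref{basic}.

The only earlier proof that we know of, which treats the uncolored case, occupies
\cite[\S\S3--6]{M}. There the isotopy is approximated by an $n$-quasi-isotopy in the sense of
Melikhov and Repov\v s \cite{MR}, and the latter is analyzed through an iterated family of homotopies
of singular links. To account for the knot types of the components, that proof passes to string links
and uses Habiro's clasper theory \cite{Ha} together with a theorem of Hartley and Massuyeau on
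dimension subgroups of nilpotent groups (see \cite{Ma}). None of these steps is needed below.
Theorem \ref{A} is immediate from Theorems \ref{B} and \ref{C}, and we prove both from the definition
of a finite type invariant.

\subsection{Extension by continuity}
The geometric half of the argument is a new proof of \cite[Corollary 1.2]{M}.

\begin{mainthm}\label{B}
Let $v$ be a colored finite type invariant of links in an oriented $3$-manifold which is unchanged by
local knots. Then every topological link has a $C^0$-neighborhood in which all PL links have the same
value of $v$. The resulting extension of $v$ to topological links is invariant under topological isotopy.
\end{mainthm}

The idea is to look at a close approximation from a point lying almost on the link. Whatever passes
in front of a nearby strand is itself nearby, and so belongs to a somewhat longer arc of the same
component. For a rapidly increasing sequence of arcs, this makes the sets of crossings at which they
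are hidden by the rest of the link pairwise {\it disjoint}. Switching one of these sets turns the
corresponding arc into a local knot. An identity of Gusarov \cite{Gu} and Ohyama \cite{Oh} for disjoint
sets of crossings then finishes the proof.

The nested arcs and balls that we use are those of strong quasi-isotopy \cite{MR}. What is new is
the use of central projection to read off disjoint sets of crossings from them.

\subsection{Reduction modulo knots}
The algebraic half is the following. The word ``colored'' may be either kept or omitted throughout.

\begin{mainthm}\label{C}
For each $n$ there is a (colored) type $n$ invariant $u_n$ of $m$-component links in $S^3$, unchanged
by local knots, such that $u_n(A)=u_n(B)$ if and only if $A\#K_B$ and $B\#K_A$ are not separated by
(colored) type $n$ invariants.
\end{mainthm}

We obtain $u_n$ by dividing a link by its components. Traldi \cite{Tr} and Rolfsen \cite{Ro91} did
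this for link polynomials. Melikhov \cite[\S8]{M} did it for the Kontsevich integral, which accounts
for rational invariants; the pair $A\#K_B$, $B\#K_A$ is also taken from \cite{M}. Our observation is
that the division can be performed over $\Z$, in the universal group of type $n$ invariants, by a finite
geometric series. This is a formal, and much easier, counterpart of Gusarov's theorem that knots have
inverses up to $n$-equivalence \cite{Gu}.

Theorem \ref{C} also bears on three conjectures about $S^3$ discussed in \cite{M}:
\begin{itemize}
\item[(L)] finite type invariants separate links;
\item[(K)] finite type invariants separate knots;
\item[(L/K)] finite type invariants of PL isotopy separate PL isotopy classes of links.
\end{itemize}

\begin{corollary}\label{conj}
{\rm(L)} holds if and only if both {\rm(K)} and {\rm(L/K)} hold.
\end{corollary}

This was left open in \cite[\S1.3]{M} and again in \cite{M25}. The analogues for rational invariants
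and for string links are proved in \cite{M}.

\subsection{Organization of the paper}
The alternating sum identity is proved in \S\ref{basic}, Theorem \ref{B} in \S\ref{projection}, and
Theorems \ref{C} and \ref{A} in \S\ref{division}. The last two sections are not needed for
Theorem \ref{A}. Corollary \ref{conj} is deduced in \S\ref{conjectures}, and in \S\ref{quasi} we
recover Melikhov's theorem on $n$-quasi-isotopy from the same identity.

\section{Basic notions}\label{basic}

Let $\Theta$ be a disjoint union of $m$ numbered oriented circles, and let $M$ be an oriented
$3$-manifold. If $M$ has boundary, we replace it by its interior. A {\it link} is a PL embedding
$\Theta\to M$, often identified with its image. A {\it topological link} is a continuous injection
$\Theta\to M$. An {\it invariant} is a function on ambient isotopy classes of links with values in
an abelian group.

Two links {\it differ by a local knot} if they coincide outside a PL ball which meets each of them in
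a single proper arc. Such links are PL isotopic, by the Alexander trick. An invariant is
{\it unchanged by local knots} if it agrees on all such pairs; every invariant of PL isotopy has this
property.

A link $K$ in $S^3$ is {\it totally split} if its components lie in disjoint balls. In this case
$L\#K$ is obtained by tying the $i$th component of $K$ as a local knot in the $i$th component of $L$,
for each $i$. It is PL isotopic to $L$, and $K_{L\#K}=K_L\#K$.

A {\it crossing} of a link $L$ is a ball which meets $L$ in two arcs and is identified with the
standard picture of one strand passing over another. To {\it switch} it is to pass the strands through
each other. It is a {\it self-crossing} if both arcs belong to one component. For a set $X$ of
disjoint crossings, let $L^X$ be the result of switching all of them. An invariant $v$ is of
{\it type $n$} if
\begin{equation}\label{type}
\sum_{X\subset Y}(-1)^{|X|}v(L^X)=0
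\end{equation}
for every link $L$ and every set $Y$ of $n+1$ disjoint crossings of $L$. Up to sign, this sum is the
value of the usual extension of $v$ on a singular link with $n+1$ double points. If (\ref{type}) is
required only when $Y$ consists of self-crossings, then $v$ is of {\it colored type $n$} \cite{KL},
\cite{M}. Thus type $n$ implies colored type $n$. {\it (Colored) finite type} means (colored) type $n$
for some $n$.

\begin{lemma}[Gusarov \cite{Gu}, Ohyama \cite{Oh}]\label{sum}
Let $v$ be of (colored) type $n$. Suppose that a finite set of disjoint (self-)crossings of $L$ is
partitioned into sets $S_0,\dots,S_n$, possibly empty. For $T\subset\{0,\dots,n\}$ let $L_T$ be obtained
from $L$ by switching $\bigcup_{i\in T}S_i$. Then
\[\sum_T(-1)^{|T|}v(L_T)=0.\]
\end{lemma}

\begin{proof}
Regard the switches as commuting involutions, acting on formal sums of the links $L^X$, and extend $v$
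linearly. Let $s_i$ be the product of the switches in $S_i$. The sum in question is
$v\big((1-s_0)\cdots(1-s_n)L\big)$. Expand each factor using
\[1-a_1\cdots a_k=\sum_{l=1}^k a_1\cdots a_{l-1}(1-a_l).\]
We get a sum of terms $v\big((1-c_0)\cdots(1-c_n)L^X\big)$ with $c_i\in S_i$, and each of them vanishes
by (\ref{type}).
\end{proof}

\section{Proof of Theorem \ref{B}}\label{projection}

Let $v$ be of colored type $n$ and unchanged by local knots.

A {\it nest} consists of closed arcs $J_0\subset\dots\subset J_{n+1}$ in $\Theta$ and concentric closed
round balls $Q_0\subset\dots\subset Q_n$ in a PL chart $\R^3\subset M$. A continuous map
$f\colon\Theta\to M$ {\it fits} the nest if
\[f(J_i)\subset\Int Q_i\quad\text{and}\quad f^{-1}(Q_i)\subset\Int J_{i+1}\qquad\text{for }i=0,\dots,n.\]
By compactness, these conditions survive a $C^0$-small change of $f$ and a small translation of the balls.

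\begin{lemma}\label{key}
If links $A$ and $B$ fit the same nest and agree outside $J_0$, then $v(A)=v(B)$.
\end{lemma}

\begin{proof}
Let $L$ stand for either $A$ or $B$. Near $Q_n$ it consists of finitely many straight edges; we count
the ends of the arcs $L(J_i)$ as vertices. Translate the balls slightly so that their center $o$ is in
general position with respect to both links. Then $o\notin L$, and the central projection of
$L\cap Q_n$ from $o$ is regular. That is, every ray from $o$ meets $L\cap Q_n$ at most once, except for
finitely many {\it double rays}. A double ray meets it in a {\it near} point and a {\it far} point, which
are interior to two edges with transverse projections.

For $i=0,\dots,n$ let $S_i$ be the set of double rays whose far point lies in $L(J_i)$ and whose near
point does not. The far point of such a ray is in $Q_i$, hence so is the near point. Therefore the near
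point lies in $L(J_{i+1}\but J_i)$. It follows that {\it the sets $S_0,\dots,S_n$ are pairwise disjoint}.

Each ray in $S_i$ determines a self-crossing of $L$, namely a thin ball around the segment between its
two points. We take these balls to be disjoint. We switch such a crossing by pulling a short piece of
the far edge along the rays towards $o$, just past the near edge. This does not alter the projection.
By Lemma \ref{sum}, applied to $A$ and to $B$, it suffices to prove that $v(A_T)=v(B_T)$ for every
nonempty $T\subset\{0,\dots,n\}$.

Let $i=\max T$. In forming $L_T$ we moved only interior points of $L(J_i)$, and only towards $o$. So
$L_T$ is the union of the arc $\alpha=L_T(J_i)\subset Q_i$ and the remainder $R=L(\Theta\but J_i)$.
The set $R$ and the ends $a,b$ of $\alpha$ are the same for $L=A$ and for $L=B$.

Consider a double ray with one point in $L(J_i)$ and the other in $R$. It is not in $S_j$ for $j<i$,
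since rays in $S_j$ have both points in $L(J_{j+1})\subset L(J_i)$. So it was switched precisely if it
is in $S_i$, that is, if its point in $L(J_i)$ was the far one. In either case its point in $\alpha$ is
now the near one. Thus {\it the cone over $\alpha$ with vertex $o$ is disjoint from $R$}.

Now shrink $\alpha$ by the homothety with center $o$ and ratio $\lambda$, and join the ends of the
shrunken arc to $a$ and $b$ by radial segments. As $\lambda$ decreases from $1$, the polygon moves
without self-intersections, because the cone misses $R$ and the rays through $a$ and $b$ are not double.
So the ambient isotopy class of $L_T$ is preserved. For small $\lambda>0$ the shrunken arc lies in
a small cube centered at $o$, which meets the link in a single arc. Outside this cube the link coincides
with $R\cup[o,a]\cup[o,b]$, both for $L=A$ and for $L=B$. Hence $A_T$ and $B_T$ are ambient isotopic to
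links that differ by a local knot, and $v(A_T)=v(B_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $h$ be a topological link. For every $p\in\Theta$, it fits a nest centered at $h(p)$ with
$p\in\Int J_0$. Indeed, start with any arc $J_{n+1}$ around $p$. Given $J_{i+1}$, take $Q_i$ so small
that it misses the compact set $h(\Theta\but\Int J_{i+1})$, and then an arc $J_i$ around $p$ so short
that $h(J_i)\subset\Int Q_i$.

Choose finitely many such nests whose arcs $\Int J_0$ cover $\Theta$. Fix a path metric on $M$, and
choose $\delta>0$ so that every map $3\delta$-close to $h$ fits all these nests. Let $A$ and $B$ be
links at distance less than $\delta$ from $h$. We show that $v(A)=v(B)$ by changing $A$ into $B$ one
vertex at a time.

After a small ambient isotopy we may assume that $A$ and $B$ are disjoint. Triangulate $\Theta$, with
vertices $w_1,\dots,w_r$, so finely that the star of each vertex lies in one of the arcs $J_0$ and the
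$h$-image of each edge has diameter less than $\delta$. For each edge $w_jw_l$ with $j<l$, join $B(w_j)$
to $A(w_l)$ by a PL arc within the open $2\delta$-ball about $h(w_j)$. By general position, the interiors
of these arcs can be made disjoint from each other and from $A\cup B$.

For $k=0,\dots,r$ define $C_k\colon\Theta\to M$ on the edge $w_jw_l$ to be $A$ if $k<j$, the joining arc
if $j\le k<l$, and $B$ if $l\le k$. Each $C_k$ is a link $3\delta$-close to $h$, and $C_{k-1}$ agrees
with $C_k$ outside the star of $w_k$. By Lemma \ref{key},
\[v(A)=v(C_0)=\dots=v(C_r)=v(B).\]

Since PL links are dense among all maps $\Theta\to M$, this common value defines an extension
$\bar v(h)$ of $v$ to topological links, and $\bar v$ is locally constant. For an isotopy $h_t$, the
function $t\mapsto\bar v(h_t)$ is therefore locally constant on $[0,1]$, and hence constant.
\end{proof}

\section{Proofs of Theorems \ref{C} and \ref{A}}\label{division}

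\begin{proof}[Proof of Theorem \ref{C}]
Let $G$ be the abelian group generated by the ambient isotopy classes $[L]$ of $m$-component links in
$S^3$, subject to the relations $\sum_{X\subset Y}(-1)^{|X|}[L^X]=0$ for all sets $Y$ of $n+1$ disjoint
(self-)crossings. Then $L\mapsto[L]$ is a (colored) type $n$ invariant through which all others factor.

Let $K$ be totally split. Its knots can be tied away from any given crossings, so $[L]\mapsto[L\#K]$
defines an endomorphism $t_K$ of $G$. We have $t_Kt_{K'}=t_{K\#K'}=t_{K'}t_K$. Apply Lemma \ref{sum} to
$L\#K\#\dots\#K$, with $n+1$ copies of $K$ tied in disjoint balls, taking for $S_i$ a set of
self-crossings which unknots the $i$th copy. This gives $(1-t_K)^{n+1}=0$. Hence $t_K$ is invertible, and
\begin{equation}\label{inverse}
t_K^{-1}=1+(1-t_K)+\dots+(1-t_K)^n.
\end{equation}
Set
\[u_n(L)=t_{K_L}^{-1}[L].\]
Then $u_n(L\#K)=t_{K_L}^{-1}t_K^{-1}t_K[L]=u_n(L)$. Two links that differ by a local knot have the form
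$L\#K$ and $L\#K'$, so $u_n$ is unchanged by local knots. Next,
\[t_{K_A}t_{K_B}\big(u_n(A)-u_n(B)\big)=[A\#K_B]-[B\#K_A],\]
which proves the asserted equivalence, since $t_{K_A}t_{K_B}$ is invertible.

It remains to check that $u_n$ is of (colored) type $n$. By (\ref{inverse}) it is an integer linear
combination, with coefficients independent of $L$, of the invariants
\[e_j(L)=[L\#\underbrace{K_L\#\dots\#K_L}_j],\qquad j=0,\dots,n.\]
Given disjoint (self-)crossings $c_0,\dots,c_n$ of $L$, draw a diagram of $L$ in which they appear among
the crossings. Splice into each component $j$ small copies of the diagram of that component. This gives
a diagram of $L\#K_L\#\dots\#K_L$. Let $S_i$ consist of $c_i$ and all its copies (it has none if it
involves two components). Switching $c_i$ in $L$ amounts to switching $S_i$ in the new diagram, and the
sets $S_i$ are disjoint. So (\ref{type}) for $e_j$ is Lemma \ref{sum} for the invariant $[\,\cdot\,]$.
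\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B}, the colored invariants $u_n$ satisfy $u_n(A)=u_n(B)$ for all $n$. By Theorem \ref{C},
no colored finite type invariant separates $A\#K_B$ from $B\#K_A$. In particular, no finite type
invariant does.
\end{proof}

\section{Proof of Corollary \ref{conj}}\label{conjectures}

Here we use two results of Rolfsen on links in $S^3$ (see also \cite{M25}):
\begin{itemize}
\item[(i)] PL isotopy is generated by ambient isotopy and local knots \cite[Theorem 4.2]{Ro75};
\item[(ii)] PL isotopic links whose corresponding components have the same knot types are ambient
isotopic \cite{Ro72}.
\end{itemize}
We follow the rational case in \cite[\S8]{M}, with the uncolored $u_n$ in place of the reduced
Kontsevich integral.

Assume (L). Then (K) holds as a special case. By (i), each $u_n$ is a finite type invariant of PL
isotopy. If all of them agree on $A$ and $B$, then $A\#K_B$ and $B\#K_A$ are ambient isotopic by
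Theorem \ref{C} and (L). So $A$ and $B$ are PL isotopic, which proves (L/K).

Conversely, assume (K) and (L/K), and suppose that all finite type invariants agree on $A$ and $B$.
A finite type invariant of one component is a finite type invariant of the link, so $K_A=K_B$ by (K).
The links are PL isotopic by (L/K), and hence ambient isotopic by (ii). \qed

\section{$n$-Quasi-isotopy}\label{quasi}

Let $f\colon\Theta\to M$ be a singular link with one double point $x$, obtained by collapsing a crossing
of a link. It is an {\it $n$-quasi-embedding} \cite{MR} if there are compact polyhedra
$P_0=\{x\},P_1,\dots,P_n$ in $M$ and arcs $J_i\supset f^{-1}(P_i)$ such that, for $i<n$, the set
$P_i\cup f(J_i)$ lies in $P_{i+1}$ and is null-homotopic there. Invariance under $n$-quasi-isotopy is
established in \cite[\S4]{M} in the following form. We use the null-homotopies for the same purpose as
Melikhov does, but Lemma \ref{sum} reduces his branching family of homotopies to one homotopy for
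each $i$.

\begin{theorem}[Melikhov]
A colored type $n$ invariant $v$ which is unchanged by local knots agrees on the two resolutions of
every $n$-quasi-embedding $f$.
\end{theorem}

\begin{proof}
We first thicken the $P_i$ to open sets $U_i$, for $i=n,\dots,0$ in turn. Let $W_n=M$, and for $i<n$ let
$W_i\subset U_{i+1}$ be an open regular neighborhood of $P_i\cup f(J_i)$. Lengthen $J_i$ at both ends,
keeping $f(J_i)$ in $W_i$, and set $U_i=W_i\but f(\Theta\but\Int J_i)$. Then $f^{-1}(U_i)\subset\Int J_i$,
and for $i<n$ the set $U_i\cup f(J_i)$ is null-homotopic in $U_{i+1}$. The same holds for a resolution
$L$ of $f$ made inside a crossing $c\subset U_0$.

Let $S_0=\{c\}$. We construct sets $S_1,\dots,S_n$ of crossings of $L$, all disjoint, so that those in
$S_i$ lie in $U_i$ and hence are self-crossings. Writing $D_i$ for the union of the balls in
$S_0,\dots,S_i$, we require that for $i<n$:
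\begin{itemize}
\item[($*$)] after $S_{i+1}$ alone is switched, some ball containing $D_i$ meets the link in a single arc.
\end{itemize}

Suppose that $S_0,\dots,S_i$ are given. Regard $D_i\cup L(J_i)$ as a connected graph whose vertices are
the balls of $D_i$ and the two ends of $L(J_i)$. A thin regular neighborhood $N\subset U_{i+1}$ of
a spanning tree is a ball containing $D_i$. The graph is null-homotopic in $U_{i+1}$, so the arcs of
$L(J_i)$ outside $N$ can be homotoped into $N$ within $U_{i+1}$, with their ends fixed. The homotopy can
avoid $D_i$, since deleting disjoint balls does not affect the fundamental group of a $3$-manifold.
In general position it becomes a finite sequence of ambient isotopies and switches in $U_{i+1}\but D_i$,
ending with a link that meets $N$ in a single arc.

As usual, these switches can be performed simultaneously. Each is determined by a framed arc with ends
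on the link, which can be pulled back by the preceding isotopies and slid off the preceding crossings.
This gives a set $S_{i+1}$ of crossings of $L$ in $U_{i+1}\but D_i$, and the pullback of $N$ satisfies
($*$).

Now let $T$ be a nonempty subset of $\{1,\dots,n\}$, with $\max T=i+1$. By ($*$), the links $L_T$ and
$L_{T\cup\{0\}}$ differ by a local knot. Their terms in Lemma \ref{sum} cancel, and what remains is
$v(L)-v(L_{\{0\}})=0$.
\end{proof}

\end{document}
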